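\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{hyp}[1]{\begin{trivlist}\item[]\textbf{Hypothesis #1 }\itshape}{\end{trivlist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\epsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence and stability of pulses in excitable media\\ with arbitrary long-range coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

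\begin{document}
\maketitle

\begin{abstract}
We construct fast traveling pulses in FitzHugh--Nagumo and neural field equations with no assumption on the decay rate of the coupling measure. The pulses form a smooth curve parametrized by their width $L$. If the coupling has mass $o(1/x)$ on unit intervals at distance $x$, there is one such pulse for each small recovery rate $\ep$, and we determine its stability. This covers all fractional Laplacians. The rate $1/x$ is critical: beyond it, uniqueness and stability fail for positive kernels. For those, we show that stability is decided by the sign of $d\ep/dL$, whatever the tail, so that an exponentially stable pulse exists for almost every small $\ep$.
\end{abstract}

\section{Introduction}

An excitable medium answers a large enough stimulus with a long excursion before it returns to rest. Spatial coupling turns the excursion into a traveling pulse, made of a sharp front, an excited plateau, a sharp back, and a recovery tail. We study such pulses in
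\begin{equation}\label{eq:main}
\partial_tu=\A u+J*S(u)+f(u)-v,\qquad \partial_tv=\ep(u-\gamma v),\qquad 0<\ep\ll1 .
\end{equation}
Here $J$ is a finite signed measure of total mass zero, and $\A$ is an optional short-range diffusion,
\begin{equation}\label{eq:A}
\A u(x)=d\,u''(x)+\frac12\int_{0<|y|\le1}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu(dy).
\end{equation}
Three examples are contained in \eqref{eq:main}.
\begin{itemize}
\item With $\A=0$, $S(u)=u$, $J=K-\delta$, it is the nonlocal FitzHugh--Nagumo equation. This includes lattices with infinite-range interactions.
\item With $S(u)=u$, it contains the fractional Laplacian $-(-\partial_x^2)^s$, $0<s<1$: short jumps go into $\A$ and long jumps into $J$.
\item With $\A=0$, $J=K-\delta$, $f(u)=S(u)-u$, it is the neural field model of Pinto and Ermentrout \cite{PE}, with the rest state moved to the origin.
\end{itemize}

For local diffusion, existence of the fast pulse is due to Hastings and Carpenter \cite{Ha,Ca}, and stability to Jones and Yanagida \cite{Jo,Yan}. Hupkes and Sandstede \cite{HS1,HS2} proved both for nearest-neighbor lattices. Our starting point is the theorem of Faye and Scheel \cite{FS}. It gives existence in the first example when $K$ is an exponentially localized sum of a density and point masses, and does not address stability. Schouten-Straatman and Hupkes proved stability for infinite-range lattices near the continuum limit \cite{SH1}, and constructed exponential dichotomies for exponentially localized kernels \cite{SH2}. For neural fields, there are also results for special kernels in a related model \cite{Fa}, and for Heaviside firing rates; see \cite{Dy} and its references.

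We remove the localization assumption from the existence theorem entirely, and we settle stability without appeal to a continuum limit. To our knowledge, the stability theorem is new even for Gaussian kernels. The two questions respond differently to the tail of $J$. Existence does not depend on it. Stability does, because the direct attraction between front and back competes with a restoring effect of size only $\ep$.

As in \cite{FS}, we use Fredholm theory and no phase space. In place of exponential weights we use limit operators \cite{RRS}; related compactness arguments appear in \cite{BCC,SH1}. The use of the distance between layers as a parameter is familiar from Lin's method \cite{Lin}, and the reduction of the eigenvalue problem to the layers from \cite{NF}. Relations between a stability index and the existence problem go back to Evans \cite{Ev}.

\paragraph{Outline.} Section \ref{s:main} states the hypotheses and results. Section \ref{s:lin} develops the linear theory, and Section \ref{s:ex} constructs the pulses. Section \ref{s:spec} studies their spectrum, and Section \ref{s:proofs} completes the proofs.

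\section{Existence and stability of pulses --- main results}\label{s:main}

\subsection{Notation and hypotheses}

We write $\ip{p,q}=\int pq$, use $^T$ for transposes in this pairing, and set $\widehat J(\ell)=\int e^{-i\ell y}J(dy)$. Let $C_0$ be the space of continuous functions vanishing at $\pm\infty$, and put $N(u)=J*S(u)+f(u)$. A \emph{pulse} is a nonzero solution $(u,v)\in C_0\times C_0$ of
\begin{equation}\label{eq:tw}
cu'+\A u+N(u)-v=0,\qquad cv'+\ep(u-\gamma v)=0,
\end{equation}
in the variable $\xi=x-ct$, with $c>0$. Equations are read in distributions; their solutions will be smooth.

\begin{hyp}{(H1)}
The functions $f,S$ are smooth, $S'>0$, and $\gamma>0$. There are $v_*>0$ and smooth functions $\varphi_q,\varphi_e$ on $[0,v_*]$, each satisfying $f(\varphi(v))=v$ and $f'(\varphi(v))<0$, with
\[
\varphi_q(0)=0,\qquad Y_*:=\varphi_e(v_*)-\gamma v_*>0 .
\]
\end{hyp}

\begin{hyp}{(H2)}
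The finite signed Borel measure $J$ satisfies $\widehat J(0)=0$ and $\Re\widehat J\le0$. In \eqref{eq:A}, $d\ge0$, and $\nu\ge0$ is even with $\int y^2\nu(dy)<\infty$.
\end{hyp}

The symbol of $\A$ is $-\psi$, where $\psi(\ell)=d\ell^2+\int(1-\cos\ell y)\,\nu(dy)$. A \emph{front and back of speed $c_*>0$} are bounded solutions $u_f,u_b$ of $c_*u'+\A u+N(u)=v$, with $v=0$ and $v=v_*$ respectively, such that
\[
u_f(-\infty)=\varphi_e(0),\quad u_f(+\infty)=0,\qquad u_b(-\infty)=\varphi_q(v_*),\quad u_b(+\infty)=\varphi_e(v_*).
\]
Throughout, $j\in\{f,b\}$, the other index is $j'$, and $\cL_j=c_*\partial+\A+N'(u_j)$.

\begin{hyp}{(H3)}
There are a front and back of speed $c_*>0$, and zero is an algebraically simple eigenvalue of $\cL_f$ and $\cL_b$ on $L^2$. With $e_j\in\ker\cL_j^T$ normalized by $\ip{e_j,u_j'}=1$,
\[
M:=c_*^{-1}Y_*\ip{e_b,1}\neq0 .
\]
\end{hyp}

Lemma \ref{l:fred} shows that $u_j'$ and $e_j$ are integrable. The number $\ip{e_b,1}$ is the derivative of the speed of the back with respect to $v$. Its nonvanishing is also used in \cite{FS}, to invert the linearization at the back, although it is not listed as a separate assumption there. With this understood, the hypotheses of \cite{FS} imply (H1)--(H3).

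Stability of the pulse will require stability of its layers.

\begin{hyp}{(H4)}
One of the following holds.

\textup{Continuous case:} for each $r>0$, the $L^2$-resolvents of $\cL_f,\cL_b$ exist and are uniformly bounded on $\{\Re\lambda\ge0,\ |\lambda|\ge r\}$.

\textup{Lattice case:} $\A=0$, $\operatorname{supp}J\subset\Z$, and the same holds on $\{\Re\lambda\ge0,\ |\lambda|\ge r,\ |\Im\lambda|\le\pi c_*\}$.
\end{hyp}

We pose \eqref{eq:main} in $H^1(\R)^2$ in the continuous case and in $\ell^2(\Z)^2$ in the lattice case. A pulse is \emph{exponentially stable} if there are $C,\omega>0$ such that every solution starting at a small distance $\delta$ from it stays within $C\delta e^{-\omega t}$ of a translate of the traveling pulse, with shift at most $C\delta$. The linearization at a pulse is
\[
\LL(p,q)=\big(\cL p-q,\ cq'+\ep(p-\gamma q)\big),\qquad \cL=c\partial+\A+N'(u).
\]
The pulse is \emph{spectrally stable} if $\LL$, on $L^2\times L^2$, has no spectrum in $\Re\lambda>0$. We call it \emph{unstable} if $\LL$ has a positive eigenvalue.

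We now define the singular pulse. Let $\theta_*=\int_0^{v_*}(\varphi_e(v)-\gamma v)^{-1}dv$. Set $U=V=0$ for $z\ge0$, and continue $V$ continuously to the left by
\[
V'=-\theta_*(U-\gamma V),\qquad U=\varphi_e(V)\ \text{ on }(-1,0),\qquad U=\varphi_q(V)\ \text{ on }(-\infty,-1].
\]
Then $V(-1)=v_*$, and $V$ decays exponentially at $-\infty$. The function $U_{\rm s}(z)=U(z)-u_f(\operatorname{sgn}(z)\infty)-u_b(\operatorname{sgn}(z+1)\infty)$ has no jumps and is Lipschitz. Put
\[
U_L(\xi)=u_f(\xi)+u_b(\xi+L)+U_{\rm s}(\xi/L),\qquad
D_L(u,c,\ep)=\|u-U_L\|_\infty+|c-c_*|+|\ep L/c-\theta_*| .
\]

\subsection{Main results -- summary}

\begin{thm}[Existence]\label{t:ex}
Assume (H1)--(H3). There are $L_0,\delta_0>0$ and a smooth curve of pulses $(u_L,v_L)$, $L\ge L_0$, with parameters $c(L),\ep(L)$, such that $D_L(u_L,c(L),\ep(L))\to0$ as $L\to\infty$. In particular, a pulse exists for every sufficiently small $\ep>0$.

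No two of these pulses are translates of each other. Every pulse with $D_{L'}\le\delta_0$ for some $L'\ge L_0+1$ is a translate of one of them.
\end{thm}

We call these the \emph{fast pulses}. We measure the tail of the coupling by
\[
\tau(x)=|J|\big(\{y:\ x-1\le|y|\le x+1\}\big).
\]

\begin{thm}[Uniqueness and stability]\label{t:st}
Assume (H1)--(H3) and $x\tau(x)\to0$ as $x\to\infty$. Then $L\ep'(L)/\ep(L)\to-1$. Hence for each small $\ep$ there is exactly one fast pulse, and it depends smoothly on $\ep>0$. It is unstable if $M<0$, and exponentially stable if $M>0$ and (H4) holds.
\end{thm}

The tail condition holds if $|J|$ has a first moment. It also holds if, at large distances, $|J|$ has a density bounded by an integrable decreasing function of $|y|$.

For positive couplings we need neither the tail condition nor any spectral hypothesis.

\begin{thm}[Positive couplings]\label{t:pos}
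Assume (H1), (H2), that $J\ge0$ on $\R\setminus\{0\}$, and that there are a monotone front and back of speed $c_*>0$. Then (H3) holds with $M>0$, and for large $L$ the following is true.
\begin{itemize}
\item[(i)] If $\ep'(L)>0$, the pulse is unstable. There is a constant $C_*$ such that $\ep'(L)>0$ whenever $L\tau(L)\ge C_*$. Thus, if $\limsup x\tau(x)=\infty$, there are arbitrarily small $\ep$ with at least three fast pulses, one of them unstable.
\item[(ii)] Suppose in addition that
\begin{equation}\label{eq:cramer}
\liminf_{|\ell|\to\infty}\big(\psi(\ell)-\Re\widehat J(\ell)\big)>0,
\end{equation}
or that $\A=0$ and $\operatorname{supp}J$ generates the group $\Z$. Then (H4) holds, in the continuous or lattice case respectively. The pulse is exponentially stable if $\ep'(L)<0$, and spectrally stable if $\ep'(L)=0$. A spectrally stable fast pulse exists for every small $\ep$. An exponentially stable one exists for all small $\ep$ outside a relatively closed null set.
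\end{itemize}
\end{thm}

Condition \eqref{eq:cramer} is Cram\'er's condition. It holds if $d>0$, or if $J$ or $\nu$ has a nonzero absolutely continuous part. For the cubic nonlinearity, all hypotheses can be checked.

\begin{cor}\label{c:cubic}
Let $f(u)=u(1-u)(u-a)$, $0<a<\frac12$, and $0<\gamma<\frac{9}{(2-a)(1-2a)}$.
\begin{itemize}
\item[(i)] With coupling $K*u-u$, where $K$ is any even probability measure without atoms, a fast pulse exists for all small $\ep$. If $K$ has a density, an exponentially stable one exists for almost all small $\ep$.
\item[(ii)] If $K$ has a density and $x\tau(x)\to0$, or if the coupling is $-(-\partial_x^2)^su$ with $0<s<1$, the fast pulse exists, is unique, and is exponentially stable for all small $\ep$.
\item[(iii)] There is a smooth, even, positive $K$, with finite moments of every order in $(0,1)$, that has several fast pulses, including an unstable one, for a sequence $\ep\to0$.
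\end{itemize}
\end{cor}

Like \cite{FS}, we do not treat pinned fronts or backs that leave from a fold of $f$. We make no claim about nonlinear stability when $\ep'(L)=0$.

\subsection{Sketch of the proof}

\paragraph{Step 1: Fixing the width.} We prescribe $L$ and solve for $(u,c,\ep)$. This problem is uniformly invertible in the supremum norm, even when the problem at fixed $\ep$ is degenerate. The residual only has to tend to zero, so no decay rate is needed.

\paragraph{Step 2: Small eigenvalues.} After translations are factored out, small eigenvalues are the zeros of a function
\[
E(\lambda)\approx\lambda+\ep M-k_f-k_b-k_f\,\ep M\int_0^{L/c}e^{-\lambda t}dt,
\]
where $k_f,k_b$ measure the interaction of front and back. The error in the profile may be far larger than $\ep$. We cancel its effect by using the exact translation mode.

\paragraph{Step 3: The slope.} Differentiating along the curve gives $E(0)\approx-ML\ep'(L)$. Under the tail condition, $k_j=o(\ep)$. For positive couplings, $k_j\ge0$, and the sign of $E(0)$ then decides stability.

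\section{Linear theory for the fast and slow components}\label{s:lin}

\subsection{The Green's function}

Let $\pi_t$ be the even probability measure with Fourier transform $e^{-t\psi}$. For $\beta\ge1$ and $c>0$, the inverse of $\beta-c\partial-\A$ is
\begin{equation}\label{eq:G}
G^\beta*w(\xi)=\int_0^\infty\!\!\int e^{-\beta t}w(\xi+ct-x)\,\pi_t(dx)\,dt .
\end{equation}
We write $G=G^1$.

\begin{lem}\label{l:G}
The kernel $G^\beta\ge0$ lies in $L^1\cap L^2$ and depends smoothly on $c>0$ in that space.
\end{lem}
\begin{proof}
Its transform is $1/D$, with $D=\beta-ic\ell+\psi$, and $|D|\gtrsim1+|\ell|+\psi$. Since $\psi\ge0$ and $\psi''$ is bounded, $|\psi'|^2\lesssim\psi$. Hence $\partial_c^n(1/D)=n!(i\ell)^n/D^{n+1}$ and its $\ell$-derivative are $O((1+|\ell|)^{-1})$, locally uniformly in $c$. So $c\mapsto1/D$ is smooth into $H^1$, which the inverse Fourier transform maps boundedly into $L^1\cap L^2$.
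\end{proof}

We always regard an equation $(c\partial+\A+B)p=w$, with $B$ bounded, as $p-G*(p+Bp)=-G*w$, and Fredholm properties refer to this form unless stated otherwise. We shall use three consequences of Lemma \ref{l:G}, and their analogues for transposes.

\emph{Regularity.} Let $Bp=b_1J*(b_2p)+b_3p$, where the $b_i$ are bounded together with all their derivatives. If $p\in L^r$ and all derivatives of $w$ lie in $L^r$, $1\le r\le\infty$, then so do all derivatives of $p$, with bounds uniform for $c$ near $c_*$. To see this, split $G=G_1+G_2$ with $G_1\in C_c^\infty$ and $\|G_2\|_1$ small. Take a difference quotient, let it fall on $G_1$, absorb the $G_2$ term, and iterate. (For $r=1$, iterate in the space of finite measures.) The same argument bounds all derivatives of fronts, backs and pulses in terms of their supremum norms.

\emph{Compactness.} For $k\in L^1$ and $b\in C_0$, the map $p\mapsto k*(bp)$ is compact on each $L^r$. So is the commutator of $k*$ with a continuous function that has limits at $\pm\infty$. Both facts follow by approximating $k$ in $L^1$, and the multiplier uniformly, so as to obtain continuous integral kernels of compact support.

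\emph{Constant coefficients.} For $\Re\lambda>-\ep\gamma$, the unique bounded solution of $cq'+\ep p-(\ep\gamma+\lambda)q=0$ is
\[
q=\V_\lambda p:=\frac\ep c\int_0^\infty e^{-(\lambda+\ep\gamma)s/c}\,p(\cdot+s)\,ds .
\]
If $\bar u$ is a constant and $f'(\bar u)<\Re\lambda$, the symbol of $c\partial+\A+N'(\bar u)-\lambda-\V_\lambda$ has negative real part. In integral form this operator is the identity plus an $L^1$ convolution. By Wiener's lemma it has an inverse of the same form, so it is invertible on $C_0$ and on every $L^r$. The same holds without the term $\V_\lambda$.

\subsection{The front and the back}

The following replaces the Fredholm theory of \cite{FS0}, which assumes exponential localization.

\begin{lem}\label{l:fred}
For $W\in C_c^\infty$, the operators $\cL_j-W$ and $\cL_j^T-W$ are Fredholm of index zero on $L^1$ and $L^2$. Each has the same kernel in $L^1$, $L^2$ and $L^\infty$, and the two kernels have equal dimension.
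\end{lem}
\begin{proof}
Let $\chi$ be a smooth step from $0$ to $1$. Modulo compact operators, the integral form is $T_+\chi+T_-(1-\chi)$, where $T_\pm$ are the invertible constant coefficient operators at $\pm\infty$. A parametrix is $T_+^{-1}\chi+T_-^{-1}(1-\chi)$. This persists when $S'(u_j)$ and $f'(u_j)$ are deformed linearly to $1$ and $-1$, so the index is zero.

By regularity, the kernel in $L^r$ increases with $r$. Let $n_r,n_r^T$ be the dimensions of the two kernels in $L^r$. Index zero on $L^1$ gives $n_1=n_\infty^T\ge n_1^T=n_\infty\ge n_1$, so all are equal.
\end{proof}

In particular, $u_j'$, $e_j$ and all their derivatives are integrable. Fix $h_j,g_j\in C_c^\infty(-1,1)$ with
\[
\ip{h_j,u_j'}=1,\qquad\ip{e_j,g_j}=1 .
\]
If $u_j'$ or $e_j$ happens to vanish on $(-1,1)$, use a larger interval; only compact support matters. Under (H3), a bounded solution of $\cL_jp=w$ satisfies $\ip{e_j,w}=0$. If $w=0$, then $p=\ip{h_j,p}u_j'$.

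\subsection{Local limits and the slow equation}

The layers sit at $\xi_f=0$ and $\xi_b=-L$. A tilde denotes translation to the layer, as in $\tilde h_j=h_j(\cdot-\xi_j)$. We call a sequence $(L,u,c,\ep,\lambda)$ \emph{admissible} if
\[
L\to\infty,\qquad D_L(u,c,\ep)\to0,\qquad\lambda\to0,\qquad\Re\lambda\ge-\ep\gamma/2 .
\]
We suppress the sequence index and pass to subsequences freely.

A \emph{local limit} of a sequence $w$ is a locally uniform limit of translates $w(x_L+\cdot)$. It is \emph{outer} if $x_L$ moves infinitely far from both layers. Every local limit of $u$ is a translate of $u_f$ or $u_b$, or, in the outer case, a constant in the range of $\varphi_q$ or $\varphi_e$. If $p$ and $\cL p$ are bounded in $L^\infty$, then $p$ is equicontinuous, since $G\in L^1$. Equations for $p$ pass to local limits by dominated convergence. This uses only that $J$ is a finite measure.

A bounded sequence $w$ is \emph{negligible} if $w(x_L)\to0$ whenever $x_L$ moves infinitely far from both layers. For example, $u-U(\cdot/L)$ is negligible. Define
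\[
\sa(\xi)=\frac1{f'(U(\xi/L))}<0,\qquad Y(\xi)=(U-\gamma V)(\xi/L),\qquad H(\lambda)=\ep\int_0^{L/c}e^{-\lambda t}dt .
\]
Along admissible sequences $H(\lambda)$ is bounded, and $H(0)\to\theta_*$. The bounded solution of $cq'-(\lambda+\ep\gamma-\ep\sa)q=w$ is
\[
\cS w(\xi)=-\frac1c\int_\xi^\infty\exp\Big(-\frac1c\int_\xi^s(\lambda+\ep\gamma-\ep\sa)\Big)w(s)\,ds .
\]

\begin{lem}\label{l:slow}
Along admissible sequences, the following hold.
\begin{itemize}
\item[(i)] If $p,q$ are bounded, and $q'$ and $(\cL-\lambda)p-q$ are negligible, then $p-\sa q$ is negligible.
\item[(ii)] $\|\cS w\|_\infty\le C\min(\|w\|_1,\ep^{-1}\|w\|_\infty)$. If $w$ is negligible, then $\ep\cS w$ and $\V_0w$ tend to zero uniformly.
\item[(iii)] For fixed $x$, we have $\ep\cS Y(\xi_f+x)=o(1)$ and $\ep\cS Y(\xi_b+x)=-Y_*H(\lambda)+o(1)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) An outer limit satisfies $(c_*\partial+\A+N'(\bar u))\bar p=\bar q$ with $\bar u,\bar q$ constant. The unique bounded solution is $\bar p=\bar q/f'(\bar u)$.

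(ii) The exponential in $\cS$ has modulus at most $e^{-\ep\gamma(s-\xi)/2c}$, which gives the bounds. For any $\eta>0$, a negligible sequence is eventually the sum of one of supremum norm at most $\eta$ and one bounded in $L^1$. The same bounds hold for $\ep^{-1}\V_0$.

(iii) Since $(\ep\cS Y)'\to0$ uniformly, we may take $x=0$. The function $Y$ vanishes on $(0,\infty)$. On $(-L,0)$ it is bounded below by $Y_*$ and satisfies $(\ln Y)'=(\theta_*/L)(\gamma-\sa)$. For $\xi=-L$ and $\theta=\ep L/c$, the exponential therefore equals $e^{-\lambda(s+L)/c}(Y_*/Y(s))^{\theta/\theta_*}$. Integrate and use $\theta\to\theta_*$.
\end{proof}

Since $V(\cdot/L)=\V_0[U(\cdot/L)]$ when $\theta=\theta_*$, part (ii) also gives $\V_0u-V(\cdot/L)\to0$ uniformly.

\section{Construction of the curve of pulses}\label{s:ex}

For given $L$, our unknowns are $(u,c,\theta)\in C_0\times\R^2$, with $\ep=c\theta/L$ and $v=\V_0u$. Define
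\[
\F_L(u,c,\theta)=\Big(u-G*\big(u+N(u)-\V_0u\big),\ \ip{\tilde h_f,u-\tilde u_f},\ \ip{\tilde h_b,u-\tilde u_b}\Big)\in C_0\times\R^2 .
\]
The kernel of $\V_0$ is $(\theta/L)e^{-\gamma\theta s/L}$, $s>0$. The $L^1$ norms of its $\theta$-derivatives do not depend on $L$. With Lemma \ref{l:G}, this shows that $\F_L$ is smooth, jointly with $L$, and that its second derivatives in $(u,c,\theta)$ are bounded near $(U_L,c_*,\theta_*)$ uniformly in $L$. Every local limit of $(U_L,\V_0U_L)$ solves the first equation of \eqref{eq:tw} exactly. Hence
\begin{equation}\label{eq:res}
\|\F_L(U_L,c_*,\theta_*)\|\to0 .
\end{equation}

\begin{prop}\label{p:inv}
For large $L$, the derivative $D\F_L(U_L,c_*,\theta_*)$ has a uniformly bounded inverse.
\end{prop}
\begin{proof}
As $U_L\in C_0$, the derivative is a compact perturbation of the constant coefficient operator at $\bar u=0$, extended by the identity on $\R^2$. It thus has index zero, and a uniform lower bound suffices. Suppose that $(p,\dot c,\dot\theta)$ has norm one and its image tends to zero as $L\to\infty$.

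Put $q=\V_0p+\dot\theta\,\partial_\theta\V_0U_L$ and $w=U_L+N(U_L)-\V_0U_L$. After subtracting from $p$ the first component of the image, we have
\[
\cL p-q=-\dot c\,G*w'+o(1),\qquad c_*q'+\ep(p-\gamma q)=-\ep\,(\dot\theta/\theta_*)Y+o(\ep),
\]
uniformly. The sequence $G*w'$ is bounded and equicontinuous. By \eqref{eq:res}, its local limits are the derivatives of those of $U_L$, so it is negligible. Also $q$ is bounded and $q'\to0$. Lemma \ref{l:slow} gives that $p-\sa q$ is negligible, and then
\[
q=-(\dot\theta/\theta_*)\,\ep\cS Y+o(1).
\]
At the front, $q\to0$, and the limit equation is $\cL_f\bar p=-(\lim\dot c)\,u_f'$. Pairing with $e_f$ gives $\dot c\to0$. At the back, the limit equation is then $\cL_b\bar p=Y_*\lim\dot\theta$. Since $\ip{e_b,1}\ne0$, we get $\dot\theta\to0$, so $q\to0$ uniformly. The phase conditions force $\bar p=0$ at both layers, and the outer limits of $p$ vanish too. Hence $\|p\|_\infty\to0$, a contradiction.
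\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
By \eqref{eq:res}, Proposition \ref{p:inv} and the contraction principle, for large $L$ the map $\F_L$ has exactly one zero in a ball of fixed radius about $(U_L,c_*,\theta_*)$. Its distance from the center tends to zero. It is smooth in $L$ by the implicit function theorem. The continuous function $\ep(L)\sim c_*\theta_*/L$ takes every small positive value.

Let a pulse have $D_{L'}\le\delta_0$, with $\delta_0$ small and $L'$ large. Near $s=0$, the function $s\mapsto\ip{\tilde h_j,u(\cdot+s)-\tilde u_j}$ is $C^1$-close to $\ip{h_j,u_j(\cdot+s)-u_j}$. It therefore has a unique small zero $s_j$. Then $u(\cdot+s_f)$ satisfies both phase conditions for $L=L'+s_f-s_b$. As $U_L(\xi)$ is uniformly Lipschitz in $(\xi,L)$, this translate lies in the ball of uniqueness.

Finally, suppose $u_{L_1}(\cdot+s)=u_{L_2}$ with $L_1,L_2\to\infty$. Comparing local limits gives $s\to0$ and $L_1-L_2\to0$. Uniqueness of the small zeros then gives $s=0$ and $L_1=L_2$. Increasing $L_0$ completes the proof.
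\end{proof}

From now on $(u,v)=(u_L,v_L)$, $Z=(u',v')$, and $L$ is large. All derivatives of $u$ are uniformly bounded. Thus $u'$ is negligible and has local limit $u_j'$ at $\xi_j$. Moreover, $v'/\ep+Y/c$ is negligible.

\begin{lem}\label{l:decay}
The pulse, and every bounded solution of $\LL P=\lambda P$ with $\Re\lambda\ge0$, lie in $W^{n,1}\times W^{n,1}$ for all $n$.
\end{lem}
\begin{proof}
In either case the first component solves $Tp=G*(J*(b_1p)+b_2p)$, where $b_1,b_2\in C_0$ and $T$ is the invertible constant coefficient operator at $\bar u=0$. Split each $b_i$ into a compactly supported part and a small part. Treat the first as a source in $L^1\cap L^\infty$ and invert the second by a Neumann series. The series converges in both $L^1$ and $L^\infty$, so $p\in L^1$. Regularity gives the rest.
\end{proof}

\section{The spectrum of the pulses}\label{s:spec}

We assume (H1)--(H3) in this section. No tail condition is used.

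\subsection{Adjoint modes of the layers}

\begin{lem}\label{l:gar}
There are $\kappa>0$ and $0\le W\in C_c^\infty$, with $W\ge1$ on the supports of all $h_j,g_j$, such that for $W_j=W(\cdot-\xi_j)$ and large $L$ we have $f'(u)-W_f-W_b\le-\kappa$ and
\begin{equation}\label{eq:gar}
\Re\ip{\cL p,\bar p}\le-\|(-\A)^{1/2}p\|_2^2-\kappa\|p\|_2^2+\int(W_f+W_b)|p|^2 .
\end{equation}
Here $\bar p$ is the complex conjugate. The same holds for $\cL_j$, with $W$ in place of $W_f+W_b$.
\end{lem}
\begin{proof}
With $\zeta=S'(u)^{1/2}$, write $J*(\zeta^2p)=\zeta J*(\zeta p)+[J*,\zeta]\zeta p$. The first term contributes a nonpositive amount, by (H2). The second contributes at most
\[
C\|p\|_2\int\|(\zeta(\cdot-y)-\zeta)p\|_2\,|J|(dy).
\]
Choose $\kappa$ with $f'\le-4\kappa$ on the ranges of $\varphi_q,\varphi_e$. Given $\eta>0$, choose $R_0$ with $|J|(|y|>R_0)<\eta$. Then choose $R$ so that, for large $L$ and at distance at least $R$ from the layers, $f'(u)\le-3\kappa$ and $|\zeta(\cdot-y)-\zeta|<\eta$ for $|y|\le R_0$. For small $\eta$, Young's inequality gives the claim with any $W$ that is large enough on $[-R,R]$. The proof for $\cL_j$ is identical and does not use nondegeneracy.
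\end{proof}

Set
\[
\B_0=\cL-W_f-W_b,\qquad \B_j=\cL-W_{j'}+\tilde g_j\ip{\tilde h_j,\cdot}.
\]

\begin{lem}\label{l:B}
For large $L$, the operators $\B_0,\B_f,\B_b$ and their transposes have uniformly bounded inverses on $L^\infty$ and on $L^1$. The same holds for $\B_0-\lambda$ with $\lambda$ small.
\end{lem}
\begin{proof}
Up to translation, their local limits are invertible constant coefficient operators, $\cL_j-W$, $\cL_j+g_j\ip{h_j,\cdot}$, and the transposes of these. All are injective on $L^\infty$. For $\cL_j-W$ and its transpose this follows from Lemmas \ref{l:fred} and \ref{l:gar}. For the rank-one perturbations, pair with $e_j$ or $u_j'$ and use (H3).

If a uniform lower bound in $L^\infty$ failed, translating to a point where $|p|\ge\frac12\|p\|_\infty$ would produce a nonzero bounded element of one of these kernels. By regularity the operators are also injective on $L^1$. They have index zero, as in Proposition \ref{p:inv}, so they are invertible. The $L^1$ bounds follow by duality, and small $\lambda$ is handled by a Neumann series.
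\end{proof}

By regularity, the inverses on $L^1$ and $L^\infty$ agree on $C_c^\infty$. Define $\Phi_j=(\B_j^T)^{-1}\tilde h_j$. Dominated convergence gives $\B_j^T\tilde e_j-\tilde h_j\to0$ in $L^1$. By Lemma \ref{l:B}, regularity and interpolation,
\begin{equation}\label{eq:Phi}
\Phi_j-\tilde e_j\to0\ \text{ in every }W^{n,1},\qquad
\cL^T\Phi_j=\mu_j\tilde h_j+W_{j'}\Phi_j,\qquad \mu_j=1-\ip{\tilde g_j,\Phi_j}\to0 .
\end{equation}
The interaction of the layers is measured by
\[
k_j=-\ip{W_{j'}\Phi_j,u'},\qquad\omega_j=\|W_{j'}\Phi_j\|_1,\qquad |k_j|\le C\omega_j\to0 .
\]
We have no rate in \eqref{eq:Phi}. However, pairing the exact equation $\cL u'=v'$ with $\Phi_j$ determines $\mu_j$:
\begin{equation}\label{eq:mu}
\mu_j\ip{\tilde h_j,u'}=k_j+\ip{\Phi_j,v'},\qquad \ip{\tilde h_j,u'}\to1 .
\end{equation}

\subsection{Eigenvalues near the origin}

Consider the following problem for $(p,q,\alpha,E)\in L^\infty\times L^\infty\times\mathbb C^2$:
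\begin{equation}\label{eq:bord}
\begin{aligned}
(\cL-\lambda)p-q&=\alpha u'-E\tilde g_b+F_1, &\qquad \ip{\tilde h_f,p}&=n_f,\\
cq'+\ep p-(\ep\gamma+\lambda)q&=\alpha v'+\ep F_2, & \ip{\tilde h_b,p}&=n_b .
\end{aligned}
\end{equation}

\begin{lem}\label{l:bord}
\textup{(i)} Take bounded solutions along an admissible sequence, with $F_1\to0$ and $F_2-b_2v'/\ep\to0$ uniformly, $n_f\to0$ and $n_b\to b_1$, for constants $b_1,b_2$. Then $\alpha\to0$ and $E-b_2MH(\lambda)\to0$. If $b_2=0$, then $q\to0$ and $p-b_1\tilde u_b'\to0$ uniformly.

\textup{(ii)} There is $r_0>0$ such that, for large $L$ and $\lambda\in\Omega=\{|\lambda|<r_0,\ \Re\lambda>-\ep\gamma/2\}$, problem \eqref{eq:bord} is uniquely solvable. Its solution operator is uniformly bounded and analytic in $\lambda$.
\end{lem}
\begin{proof}
(i) By Lemma \ref{l:slow}, $p-\sa q$ is negligible and $q=-(\alpha+b_2)c^{-1}\ep\cS Y+o(1)$. The local limit at the front solves $\cL_f\bar p=(\lim\alpha)u_f'$. Hence $\alpha\to0$ and $\bar p=0$. At the back, $q=b_2Y_*H(\lambda)/c+o(1)$, and pairing the limit equation with $e_b$ gives the claim on $E$. If $b_2=0$, the local limit of $p$ is $b_1u_b'$ at the back and zero elsewhere.

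(ii) Part (i) with $b_1=b_2=0$ gives the uniform a priori bound by contradiction. After eliminating $q$ by means of $\V_\lambda$, we obtain an analytic family of Fredholm operators of index zero, as in Proposition \ref{p:inv}.
\end{proof}

Let $(p,q,\alpha,E)(\lambda)$ be the solution with $F_1=F_2=0$, $n_f=0$, $n_b=1$. The function $E$ is analytic, and real for real $\lambda$. It has two properties.
\begin{itemize}
\item[(E1)] If $E(\lambda)=0$, $\lambda\neq0$ and $\Re\lambda\ge0$, then $\lambda$ is an eigenvalue of $\LL$. Indeed, $(p,q)+\alpha Z/\lambda$ solves the eigenvalue equation. It is nonzero by the phase conditions and lies in $L^2$ by Lemma \ref{l:decay}.
\item[(E2)] If $\lambda\in\Omega$ is a nonzero eigenvalue, or $\lambda=0$ and this eigenvalue is not algebraically simple, then $E(\lambda)=0$. Indeed, there is then a bounded $P\notin\mathbb CZ$ with $(\LL-\lambda)P\in\mathbb CZ$. Subtract a multiple of $Z$ to make $n_f=0$. By uniqueness $n_b\ne0$, and we may normalize it to $1$.
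\end{itemize}

\begin{prop}\label{p:E}
Let $\sigma=|\lambda|+\ep+\omega_f+\omega_b$. As $L\to\infty$ and $\lambda\to0$ in $\Omega$,
\begin{align}
E(\lambda)&=\lambda+\ep M-k_b-k_f\big(1+MH(\lambda)\big)+o(\sigma),\label{eq:E}\\
E(0)&=-(M+o(1))\,L\ep'(L).\label{eq:slope}
\end{align}
For large $L$, the pulse is unstable if $E(0)<0$.
\end{prop}
\begin{proof}
\emph{The slow component.} By Lemma \ref{l:bord}, the quantities $\alpha$, $E$, $q$ and $p-\tilde u_b'$ tend to zero. Write $p=p_0+p_1$, with
\[
p_0=-(\B_0-\lambda)^{-1}\big(E\tilde g_b+(W_f+W_b)p\big),\qquad p_1=(\B_0-\lambda)^{-1}(q+\alpha u').
\]
Since $(\B_0-\lambda)\tilde u_b'+W_b\tilde u_b'\to0$ in $L^1$, Lemma \ref{l:B} gives $p_0-\tilde u_b'\to0$ in $L^1$.

Put $\eta=\|q\|_\infty+|\alpha|+\ep$, so that $\|p_1\|_\infty\le C\eta$. The sequences
\[
q'/\eta=-\ep p/(c\eta)+o(1),\qquad \big((\cL-\lambda)p_1-q\big)/\eta=\big(\alpha u'+(W_f+W_b)p_1\big)/\eta
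\]
are negligible. By Lemma \ref{l:slow}, so is $(p_1-\sa q)/\eta$, and
\[
q=\cS\big(\alpha v'-\ep p_0-\ep(p_1-\sa q)\big)=-\frac\alpha c\,\ep\cS Y-\ep\cS\tilde u_b'+o(\eta)
\]
uniformly. It follows that $\eta\le C(|\alpha|+\ep)$. Moreover, for fixed $x$,
\begin{equation}\label{eq:q}
q(\xi_f+x)=o(\eta),\qquad
q(\xi_b+x)=\frac{\alpha}{c}Y_*H(\lambda)+\frac\ep c\big(\varphi_e(v_*)-u_b(x)\big)+o(\eta).
\end{equation}
Here we used that the exponential in $\cS$ is bounded by one and tends to one when $s-\xi$ stays bounded. As $q/\eta$ is bounded and $\Phi_j-\tilde e_j\to0$ in $L^1$, we may integrate \eqref{eq:q} against $\Phi_j$.

\emph{The front.} Pair the first equation of \eqref{eq:bord} with $\Phi_f$:
\[
\ip{W_b\Phi_f,p}-\lambda\ip{\Phi_f,p}-\ip{\Phi_f,q}=\alpha\ip{\Phi_f,u'}-E\ip{\Phi_f,\tilde g_b}.
\]
Since $p-u'\to0$ on $\operatorname{supp}W_b$, the first term is $-k_f+o(\omega_f)$. The next two are $o(|\lambda|)$ and $o(\eta)$. The last is $o(\omega_f)$, because $|\tilde g_b|\le CW_b$. Hence $\alpha=-k_f+o(\sigma)$ and $\eta=O(\sigma)$.

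\emph{The back.} Pair with $\Phi_b$. The numbers $\ip{\Phi_b,p}$, $\ip{\Phi_b,u'}$ and $\ip{\Phi_b,\tilde g_b}$ tend to $1$, while $\ip{W_f\Phi_b,p}=o(\omega_b)$. Thus
\[
(1+o(1))E=\lambda+\alpha+\ip{\Phi_b,q}-\mu_b+o(\sigma).
\]
By \eqref{eq:q} and \eqref{eq:mu},
\[
\ip{\Phi_b,q}=\alpha MH(\lambda)+\frac\ep c\ip{e_b,\varphi_e(v_*)-u_b}+o(\sigma),\qquad
\mu_b=k_b-\frac\ep c\ip{e_b,u_b-\gamma v_*}+o(\sigma).
\]
Substitution proves \eqref{eq:E}.

\emph{The slope.} Differentiate \eqref{eq:tw} and the phase conditions in $L$. Then $(\partial_Lu,\partial_Lv,-c'(L),0)$ solves \eqref{eq:bord} at $\lambda=0$, with
\[
F_1=0,\qquad F_2=\frac{c\,\ep'(L)}\ep\,\frac{v'}\ep,\qquad n_f=0,\qquad n_b=\ip{\tilde h_b,u'}.
\]
Linearity and Lemma \ref{l:bord}(i), with $(b_1,b_2)=(0,1)$, give
\[
0=\ip{\tilde h_b,u'}E(0)+\frac{c\,\ep'(L)}{\ep}\big(M\theta_*+o(1)\big).
\]
This is \eqref{eq:slope}, since $c\theta_*/\ep\sim L$.

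Finally, \eqref{eq:E} shows that $E>0$ at $\lambda=(\ep+\omega_f+\omega_b)^{1/2}$. If $E(0)<0$, there is a positive zero, and (E1) applies.
\end{proof}

\subsection{The remaining spectrum and nonlinear stability}

The operator $\LL$ generates a strongly continuous semigroup on $L^2\times L^2$ and on $H^1\times H^1$. It is a relatively compact perturbation of the linearization at rest, which is strictly dissipative for the norm $(\ep\|p\|_2^2+\|q\|_2^2)^{1/2}$. So the closed operator $\LL-\lambda$ is Fredholm of index zero on a half plane containing $\Re\lambda\ge0$ in its interior. The spectrum there consists of isolated eigenvalues.

\begin{lem}\label{l:large}
Assume (H4) and fix $r>0$. For large $L$, the resolvent of $\LL$ exists and is bounded on $\{\Re\lambda\ge0,\ |\lambda|\ge r\}$. In the lattice case this set is restricted to $|\Im\lambda|\le\pi c$.
\end{lem}
\begin{proof}
Otherwise there are $L\to\infty$, $\lambda$ in this set, and $(p,q)$ with $\|p\|_2^2+\|q\|_2^2=1$ and $(\LL-\lambda)(p,q)=(F_1,\ep F_2)$, where $F_1,F_2\to0$ in $L^2$. The second equation gives $\|q\|_\infty\le C\sqrt\ep$ and $\Re\int p\bar q\ge\gamma\|q\|_2^2-o(1)$. With \eqref{eq:gar},
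\begin{equation}\label{eq:en}
\|(-\A)^{1/2}p\|_2^2+\kappa\|p\|_2^2+\gamma\|q\|_2^2\le\int(W_f+W_b)|p|^2+o(1).
\end{equation}
Also $(c\partial+\A-\lambda)p$ is bounded in $L^2$. Taking the imaginary part of the symbol shows that $(c\partial-i\Im\lambda)p$ is bounded in $L^2$.

Let $\chi=\chi_0((\cdot-\xi_j)/\sqrt L)$, where $\chi_0\in C_c^\infty$ equals one near zero. Then $\|\chi q\|_2\to0$, and $u-\tilde u_j\to0$ uniformly on $\operatorname{supp}\chi$. The commutator $[J*,\chi]$ has norm at most $C\int\min(1,|y|/\sqrt L)\,|J|(dy)\to0$. The identity
\begin{equation}\label{eq:comm}
[\A,\chi]p=p\,\A\chi+2d\chi'p'+\int\big(\chi(\cdot+y)-\chi\big)\big(p(\cdot+y)-p\big)\nu(dy),
\end{equation}
the Cauchy--Schwarz inequality and \eqref{eq:en} give $[\A,\chi]p\to0$ in $L^2$.

Put $\lambda_1=\Re\lambda+i(c_*/c)\Im\lambda$, so that $c_*\partial-i\Im\lambda_1=(c_*/c)(c\partial-i\Im\lambda)$. The preceding estimates show that $(\cL_j-\lambda_1)[(\chi p)(\cdot+\xi_j)]\to0$ in $L^2$. By (H4), $\chi p\to0$ at both layers. This contradicts \eqref{eq:en}.
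\end{proof}

\begin{prop}\label{p:nl}
Assume (H4) and let $L$ be large. If $E$ has no zero in $\Omega\cap\{\Re\lambda>0\}$, the pulse is spectrally stable. If it has none in $\Omega\cap\{\Re\lambda\ge0\}$, the pulse is exponentially stable. Any zeros in the latter set tend to $0$ as $L\to\infty$.
\end{prop}
\begin{proof}
The first and last claims follow from (E1), (E2) and Lemma \ref{l:large}. In the lattice case we also use that conjugation by $e^{2\pi i\xi}$ shifts the spectrum by $2\pi ic$.

For the second claim, we exhibit a smooth map $\Pi$ that fixes the curve $\Gamma(s)=(u,v)(\cdot+s)$, such that $D\Pi=D\Pi(\Gamma(0))$ has a simple eigenvalue $1$ and the rest of its spectrum in a disc of radius less than one. The curve is smooth by Lemma \ref{l:decay}.

\emph{Continuous case.} Let $\Pi$ be the time-one map in the moving frame. On the spectral complement of $Z$, the resolvent of $\LL$ is uniformly bounded in $L^2$ for $\Re\lambda\ge0$. The same holds in $H^1$, because $[\partial,\LL]$ is bounded on $L^2$. The Gearhart--Pr\"uss theorem \cite{Pr} states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on $\Re\lambda>0$. This gives the required spectrum.

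\emph{Lattice case.} Following \cite{CMS}, let $\Pi$ be the time-$1/c$ map followed by the shift $X_n\mapsto X_{n+1}$. By Duhamel's formula, $D\Pi$ is a compact perturbation of the derivative at rest, which is a strict contraction in the norm above. So only isolated eigenvalues of finite multiplicity occur outside a disc of radius less than one.

Suppose $D\Pi X=e^{\lambda/c}X$, with $\Re\lambda\ge0$ and $|\Im\lambda|\le\pi c$. Let $X(t)$ solve the linearized lattice equation with $X(0)=X$. Then $P(n-ct)=e^{-\lambda t}X_n(t)$ is well defined, lies in $L^2$, and satisfies $\LL P=\lambda P$. For $X\ne0$ this forces $\lambda=0$ and $X\in\mathbb C\Gamma'(0)$. If instead $D\Pi X=X+\Gamma'(0)$, then $P(n-ct)=X_n(t)-ctZ(n-ct)$ solves $\LL P=cZ$, which (E2) excludes. Note that $\Gamma'(0)\neq0$, since it is the initial value of the nonzero solution $Z(n-ct)$.

\emph{Conclusion.} Write nearby points as $\Gamma(s)+y$, with $y$ in the spectral complement. Choose a norm in which $D\Pi$ contracts that complement. Since $\Pi$ fixes $\Gamma$, the image has coordinates $(s_+,y_+)$ with
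\[
|s_+-s|+\|y_+-D\Pi y\|\le C(|s|+\|y\|)\|y\| .
\]
By induction, for small data $y$ decays geometrically and $s$ converges geometrically. Lipschitz dependence on initial data covers the intermediate times.
\end{proof}

\section{Proofs of Theorems \ref{t:st} and \ref{t:pos}}\label{s:proofs}

\subsection{Estimates for the interaction terms}

\begin{lem}\label{l:tail}
If $x\tau(x)\to0$, then $\omega_j=o(1/L)$.
\end{lem}
\begin{proof}
Let $\rho=L\tanh((\cdot-\xi_j)/L)$ and $\Psi=\rho\Phi_j$. By \eqref{eq:Phi},
\[
\B_0^T\Psi=\rho(\mu_j\tilde h_j-W_j\Phi_j)+[\cL^T,\rho]\Phi_j .
\]
The first term is bounded and supported within a fixed distance of $\xi_j$. Since $|\rho'|,|\rho''|\le1$, formula \eqref{eq:comm} bounds the second at $\xi$ by
\[
C\sup_{|y|\le1}\big(|\Phi_j|+|\Phi_j'|\big)(\xi+y)+C\sum_{n\in\Z}t_n\|\Phi_j\|_{W^{1,1}(\xi+n,\xi+n+1)},\qquad t_n=\int_{[n,n+1)}|y|\,|J|(dy).
\]
By assumption, $t_n\to0$ as $|n|\to\infty$. So, by \eqref{eq:Phi}, this expression is uniformly bounded. It tends to zero on fixed neighborhoods of $\xi_{j'}$: the sum over large $|n|$ is uniformly small, and each remaining term tends to zero.

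By Lemma \ref{l:B}, $\Psi$ is bounded. Its local limit at $\xi_{j'}$ lies in $\ker(\cL_{j'}^T-W)=\{0\}$. As $|\rho|\ge L/2$ on $\operatorname{supp}W_{j'}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:st}]
Since $\ep\sim c_*\theta_*/L$, Lemma \ref{l:tail} reduces \eqref{eq:E} to $E(\lambda)=\lambda+\ep M+o(|\lambda|+\ep)$. Comparison with \eqref{eq:slope} gives $L\ep'/\ep\to-1$, hence uniqueness and smooth dependence on $\ep$. If $M<0$, then $E(0)<0$ and the pulse is unstable. If $M>0$ and $\Re\lambda\ge0$, then $|\lambda+\ep M|\ge(|\lambda|+\ep M)/\sqrt2$. So no zeros of $E$ in this half plane can tend to $0$, and Proposition \ref{p:nl} applies.
\end{proof}

\subsection{Positive couplings}

We now make the assumptions of Theorem \ref{t:pos}, and write $J=K-m\delta$ with $K\ge0$ of mass $m$.

\begin{lem}\label{l:H3}
Hypothesis (H3) holds, $e_ju_j'>0$ everywhere, and $M>0$.
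\end{lem}
\begin{proof}
Choose $\beta\ge1$ so that $b:=\beta+f'(u_j)-mS'(u_j)\ge1$, and set $Qp=K*(S'(u_j)p)+bp$. The operator $Q$ is positive, and $\cL_jp=0$ means $p=G^\beta*Qp$.

We first show that a bounded solution $w\ge0$, $w\not\equiv0$, has no zero. Since $\pi_t=\pi_{t/2}*\pi_{t/2}$ and $\pi_{t/2}$ is even, $0\in\operatorname{supp}\pi_t$. By \eqref{eq:G}, $w$ therefore vanishes to the right of any zero. At the smallest zero we have $w'=w''=0$, with $w>0$ on its left. The equation at that point forces $\nu=0$ and $K((0,\infty))=0$. But then $w$ solves a linear differential equation with only advanced arguments and vanishes on a right half line. Gronwall's inequality gives $w\equiv0$, a contradiction. After reflection, the same argument applies to $\cL_j^T$.

In particular $w=|u_j'|>0$. By Lemma \ref{l:fred} there is a real $e\ne0$ in $\ker\cL_j^T$, and $|e|\le(G^\beta*)^TQ^T|e|$. Both sides have the same integral against $Qw>0$, so they are equal. Thus $|e|$ lies in the kernel, and $e$ has no zero. As this holds for every such $e$, the kernel is one-dimensional, and so is $\ker\cL_j$. Also $\ip{e,u_j'}\ne0$, which gives algebraic simplicity. Finally, $u_b'>0$ implies $e_b>0$.
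\end{proof}

\begin{lem}\label{l:H4}
Under the assumptions of Theorem \ref{t:pos}(ii), Hypothesis (H4) holds.
\end{lem}
\begin{proof}
By Lemma \ref{l:gar}, $\cL_j-\lambda$ is a relatively compact perturbation of an invertible operator for $\Re\lambda\ge0$. If (H4) fails, there are therefore $\lambda_n$ in the relevant set and $p_n$ with $\|p_n\|_2=1$ and $(\cL_j-\lambda_n)p_n\to0$. Put $\ell_n=\Im\lambda_n/c_*$. We will show that
\begin{equation}\label{eq:goal}
\Re\lambda_n\to0,\qquad\psi(\ell_n)-\Re\widehat J(\ell_n)\to0 .
\end{equation}
The zeros of $\psi-\Re\widehat J$ form a subgroup of $\R$. It is $\{0\}$ under \eqref{eq:cramer} and $2\pi\Z$ in the lattice case, where $|\ell_n|\le\pi$. In either case \eqref{eq:goal} forces $\lambda_n\to0$, a contradiction.

As in Lemma \ref{l:large}, $P_n=e^{-i\ell_n\xi}p_n$ is bounded in $H^1$, and $\int W|P_n|^2\ge\kappa-o(1)$. So $P_n\to P\not\equiv0$ locally uniformly. Let $\mu=e^{-\beta t}\pi_t(dx)\,dt$. Pass to weak-$*$ limits
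\[
e^{-t\Re\lambda_n-i\ell_nx}\rightharpoonup A_0(t,x)\ \text{ in }L^\infty(\mu),\qquad e^{-i\ell_ny}\rightharpoonup A_1(y)\ \text{ in }L^\infty(K).
\]
Both have modulus at most one. The integral equation for $P_n$ has the limit
\[
P(\xi)=\int A_0(t,x)F(\xi+c_*t-x)\,d\mu,\qquad F=(A_1K)*(S'(u_j)P)+bP .
\]
The error term vanishes uniformly because $G^\beta\in L^2$. Hence $|P|\le G^\beta*|F|\le G^\beta*Q|P|$. Pairing with $Q^T|e_j|>0$ shows that both are equalities. So $|P|>0$, and $z=P/|P|$ is continuous. Equality in the triangle inequality gives
\[
A_1(y)z(\xi-y)=z(\xi)\quad K\text{-a.e.},\qquad A_0(t,x)z(\xi+c_*t-x)=z(\xi)\quad\mu\text{-a.e.}
\]
By continuity, the null sets can be chosen independently of $\xi$.

The numbers $s$ for which $z(\cdot+s)/z$ is constant form a subgroup of $\R$. It has positive Lebesgue measure, since $G^\beta$ is a density, and so it is all of $\R$. Thus $z=z(0)e^{i\ell\xi}$ for some $\ell$, and $A_0=e^{-i\ell(c_*t-x)}$. Testing the weak-$*$ convergence against $1/A_0$ gives
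\[
\big(\beta+\Re\lambda_n+\psi(\ell_n+\ell)-ic_*\ell\big)^{-1}\to\beta^{-1}.
\]
Therefore $\ell=0$, $\Re\lambda_n\to0$ and $\psi(\ell_n)\to0$. Then $A_1=1$, so $\widehat K(\ell_n)\to m$. This proves \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{l:sign}
For large $L$, we have $k_j\ge C^{-1}\omega_j$ and $\omega_f+\omega_b\ge C^{-1}\tau(L)$.
\end{lem}
\begin{proof}
Let $\Phi=\pm\Phi_j$, with the sign of $e_j$. By \eqref{eq:Phi}, $\Phi$ is bounded below by a positive constant on each fixed neighborhood of $\xi_j$. Thus $\B_0^T\Phi=\pm\mu_j\tilde h_j-W_j\Phi\le0$. On the other hand,
\[
\B_0^T\Phi=-c\Phi'+\A\Phi+S'(u)\int\big(\Phi(\cdot+y)-\Phi\big)K(dy)+(f'(u)-W_f-W_b)\Phi
\]
is positive at a negative global minimum of $\Phi\in C_0$. So $\Phi\ge0$. On $\operatorname{supp}W_{j'}$, the function $u'$ is bounded away from zero and has the sign opposite to $e_j$. This gives the first inequality.

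For large fixed $\beta$, \eqref{eq:Phi} now yields
\[
(\beta+c\partial-\A)\Phi\ge S'(u)\int\Phi(\cdot+y)K(dy)\ge0 .
\]
On each fixed neighborhood of $\xi_{j'}$, the middle term is at least $C^{-1}K(\xi_j-\xi_{j'}+[-1,1])$. Apply $(G^\beta*)^T$, whose kernel has half its mass in a fixed interval. We obtain a bound of the same form for $\Phi$ on $\operatorname{supp}W_{j'}$. Sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Hypotheses (H3) and (H4) were verified above. By \eqref{eq:slope}, $E(0)$ and $-\ep'(L)$ have the same sign. By \eqref{eq:E} and Lemma \ref{l:sign},
\begin{equation}\label{eq:E0}
E(0)\le2\ep M-\tfrac12(k_f+k_b).
\end{equation}

(i) If $\ep'(L)>0$, then $E(0)<0$ and the pulse is unstable. By \eqref{eq:E0} and Lemma \ref{l:sign}, $E(0)<0$ once $L\tau(L)$ exceeds a fixed constant. At such a large $L$ we have $\ep'(L)>0$ and $0<\ep(L)<\ep(L_0)$. The value $\ep(L)$ is therefore also taken at a smaller and at a larger width.

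(ii) Suppose that $L\to\infty$ with $\ep'(L)\le0$, and that $E(\lambda)=0$ with $\Re\lambda\ge0$. By Proposition \ref{p:nl}, $\lambda\to0$. Since $E(0)\ge0$, \eqref{eq:E0} and Lemma \ref{l:sign} give $k_j,\omega_j=O(\ep)$. Then \eqref{eq:E} gives $\lambda=O(\ep)$. We may assume that $k_j/\ep\to\kappa_j\ge0$ and $E(0)/\ep\to E_0\ge0$. Locally uniformly on $\Re\Lambda>-\gamma/2$,
\[
\frac{E(\ep\Lambda)}\ep\longrightarrow\Delta(\Lambda)=\Lambda+E_0+\kappa_fM\int_0^{\theta_*}(1-e^{-\Lambda t})\,dt .
\]
For $\Re\Lambda\ge0$, all three terms have nonnegative real part. If also $\Lambda\ne0$, the integral has positive real part. Whether or not $\kappa_f=0$, the only possible zero of $\Delta$ in this half plane is thus $\Lambda=0$. Hence $\lambda/\ep\to0$. Derivatives of analytic functions converge along with the functions, so
\[
0=E(\lambda)=E(0)+\lambda\big(\Delta'(0)+o(1)\big),\qquad\Delta'(0)=1+\tfrac12\kappa_fM\theta_*^2>0 .
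\]
If $E(0)>0$, this gives $\Re\lambda<0$, a contradiction. If $E(0)=0$, it gives $\lambda=0$. Proposition \ref{p:nl} yields both stability claims.

Given a small value of $\ep$, the largest $L$ at which it is taken has $\ep'(L)\le0$. The inequality is strict unless the value is critical. Critical values form a null set by Sard's theorem. This set is closed in $(0,\infty)$ because $\ep(L)\to0$.
\end{proof}

\subsection{The cubic nonlinearity}

\begin{proof}[Proof of Corollary \ref{c:cubic}]
For the cubic $f$, the scalar equation has a monotone traveling front joining $1$ to $0$, with some speed $c_*\in\R$. This is proved in \cite{Yag} for $K*u-u$ with any Borel probability measure $K$, and in \cite{GZ}, with a classical profile, for $-(-\partial_x^2)^s$, $0<s<1$.

We check that $c_*>0$. For continuous, bounded, monotone $w$, integration by parts gives
\[
\int\big(w(\cdot+y)+w(\cdot-y)-2w\big)\,dw=0 .
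\]
An even coupling therefore drops out when the front equation is integrated against $du_f$. If $c_*\ne0$, the front is smooth and $c_*\int(u_f')^2=\int_0^1f>0$. If $c_*=0$ and $u_f$ is continuous, we get the contradiction $\int_0^1f=0$. Continuity does hold when $K$ has no atoms, because $u_f-f(u_f)=K*u_f$ is continuous and $f'<1$.

Let $u_i=(1+a)/3$ and $v_*=2f(u_i)=\frac2{27}(1+a)(2-a)(1-2a)$. The identity $f(2u_i-u)=v_*-f(u)$ shows that $u_b=2u_i-u_f$ is a monotone back of speed $c_*$. We have $\varphi_e(v_*)=2u_i$, and $f'<0$ on $(-\infty,0]\cup[2u_i,\infty)$. The condition $Y_*>0$ is exactly the stated bound on $\gamma$. Parts (i) and (ii) now follow from Theorems \ref{t:ex}--\ref{t:pos}.

For (iii), take $K$ proportional to
\[
\sum_{n\ge1}n2^{-n}\big(e^{-(x-2^n)^2}+e^{-(x+2^n)^2}\big).
\]
Its moments of order less than one are finite, while $2^n\tau(2^n)\ge n/C$. Theorem \ref{t:pos}(i) applies.
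\end{proof}

\end{document}
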